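\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem,xspace,tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IPP}{\textsc{Isometric Path Partition}\xspace}
\newcommand{\IPC}{\textsc{Isometric Path Cover}\xspace}
\newcommand{\GCSP}{\textsc{Grid CSP}\xspace}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\diam}{\mathsf{diam}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dft}{def}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
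\newtheorem{proposition}[theorem]{Proposition}

\title{Parameterized Complexity of Isometric Path Partition:\\ Solution Size, Planarity and Tight Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\IPP asks whether the vertex set of an $n$-vertex graph can be split into at most $k$ shortest paths. Chakraborty, Defrain, Foucaud, Mari and Tale [WG 2026] solved it in time $n^{O(\tw)}$ and in time $\diam^{O(\tw^2)}\cdot n^{O(1)}$, where $\tw$ is the treewidth and $\diam$ the diameter. They showed that it is W[1]-hard for pathwidth ($\pw$), and that the Randomized ETH excludes time $\diam^{o(\pw^2/\log^3\pw)}\cdot n^{O(1)}$. They left open the complexity for the parameter $k$, and the complexity for treewidth on planar graphs.

We answer both questions, and prove that both algorithms are optimal under the deterministic ETH. First, the problem is fixed-parameter tractable in $k$: it can be solved in time $2^{O(k^3\log k)}\cdot n^{O(1)}$. The same method shows that \IPC is fixed-parameter tractable in $k$. Second, on planar graphs the problem is XNLP-hard for pathwidth, and the ETH excludes time $f(\pw)\cdot n^{o(\pw)}$. Third, the ETH excludes time $\diam^{o(\pw^2)}\cdot n^{O(1)}$, even for every fixed diameter bound of at least~$3$. It also follows that the optimal dependence on treedepth ($\td$) is $2^{\Theta(\td^3)}$.

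\medskip\noindent\textbf{Keywords:} \IPP, \IPC, parameterized complexity, treewidth, diameter, planar graphs, ETH.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the parameterized complexity of partitioning a graph into few \emph{isometric} paths, that is, paths that are shortest paths between their ends.

\paragraph{Metric-based problems and treewidth.}
A problem is \emph{fixed-parameter tractable} (FPT) for a parameter $\ell$ if it can be solved in time $f(\ell)\cdot n^{O(1)}$, and is in XP if it can be solved in time $n^{f(\ell)}$. Courcelle's theorem~\cite{Cou} places many graph problems in FPT for treewidth. It does not apply to conditions that compare unbounded distances, and problems involving such conditions often behave differently. Some are intractable for treewidth alone, and have an unusually large dependence on treewidth once the diameter is bounded too~\cite{FGK}.

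\paragraph{\IPP.}
The following problem is of this kind.

\defproblem{\IPP}{A graph $G$ on $n$ vertices and an integer $k$.}{Can $V(G)$ be partitioned into at most $k$ isometric paths of $G$?}

In the variant \IPC, the paths may share vertices. Our starting point is the work of Chakraborty, Defrain, Foucaud, Mari and Tale~\cite{CDFMT}. They gave algorithms for \IPP running in time $n^{O(\tw)}$ and $\diam^{O(\tw^2)}\cdot n^{O(1)}$. They proved W[1]-hardness for pathwidth. Assuming the randomized version of the Exponential Time Hypothesis (ETH), they also excluded time $\diam^{o(\pw^2/\log^3\pw)}\cdot n^{O(1)}$. They closed with two questions: is the problem FPT for $k$, and is it FPT for treewidth on planar graphs?

\paragraph{Our results.}
The answer to the first question is positive, also for the covering variant.

\begin{restatable}{theorem}{thmFPT}\label{thm:fpt}
\IPP can be solved in time $2^{O(k^3\log k)}\cdot n^{O(1)}$, and \IPC in time $2^{O(k^4\log k)}\cdot n^{O(1)}$.
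\end{restatable}

For both problems, only XP algorithms were known~\cite{DFPT,FFMPR,CDFMT}; see~\cite{CFHKLR} for a recent account. In contrast, \IPP is W[1]-hard for $k$ on directed acyclic graphs~\cite{FFMPR}.

The answer to the second question is negative, under the usual assumptions.

\begin{restatable}{theorem}{thmPlanar}\label{thm:planar}
On planar graphs, \IPP parameterized by pathwidth is XNLP-hard, and hence W[$t$]-hard for every $t$. Assuming the ETH, there is $\varepsilon>0$ such that, for every sufficiently large fixed $w$, the problem cannot be solved in time $O(n^{\varepsilon w})$ on planar graphs of pathwidth at most $w$.
\end{restatable}

Thus the $n^{O(\tw)}$ algorithm is optimal up to the constant in the exponent, even on planar graphs. The reduction of~\cite{CDFMT} produces non-planar graphs and increases the parameter quadratically, so it only excludes time $n^{o(\sqrt{\pw})}$.

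Our third result shows that the $\diam^{O(\tw^2)}\cdot n^{O(1)}$ algorithm is optimal too. We write $\td$ for treedepth.

\begin{restatable}{theorem}{thmDiam}\label{thm:diam}
Assuming the ETH, there is $\varepsilon>0$ such that, for every constant $c\ge1$, \IPP cannot be solved
\begin{enumerate}[label=(\roman*),nosep]
\item in time $O(d^{\,\varepsilon\,\pw^2}\cdot n^c)$ on graphs of diameter at most $d$, for any fixed $d\ge3$;
\item in time $O(\diam^{\varepsilon w^2}\cdot n^c)$ on graphs of pathwidth at most $w$, for any fixed $w$ that is sufficiently large in terms of $c$;
\item in time $O(2^{\varepsilon\,\td^3}\cdot n^c)$.
\end{enumerate}
\end{restatable}

In particular, time $f(\pw)\cdot\diam^{o(\pw^2)}\cdot n^{O(1)}$ is excluded for every function $f$. This removes both the factor $\log^3\pw$ and the randomized hypothesis from the bound of~\cite{CDFMT}. That bound uses graphs of growing diameter, whereas (i) starts at diameter~$3$. At diameter~$2$ the quadratic exponent disappears (Section~\ref{sec:two}). Item (iii) is tight as well: a connected graph satisfies $\tw<\td$ and $\diam<2^{\td}$, so the algorithm of~\cite{CDFMT} runs in time $2^{O(\td^3)}\cdot n^{O(1)}$.

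\paragraph{Related works.}
Dumas, Foucaud, Perez and Todinca~\cite{DFPT} proved that a graph covered by $k$ isometric paths has pathwidth $O(k3^k)$. They deduced that \IPC is FPT when the ends of the paths are given, and solvable in time $f(k)\cdot n^{2k+O(1)}$ otherwise. Polynomial width bounds were found by Baste et al.~\cite{BDGOP} when the edges are covered, and by Chen et al.~\cite{CFHKLR} when the vertices are covered. The latter rely on a theorem of Campbell et al.~\cite{Camp} on graphs of linear growth. Tractability of \IPP for treewidth plus diameter has since been recovered from a logical meta-theorem~\cite{COS}. \IPC is harder for these parameters: it is NP-hard for constant pathwidth, and W[1]-hard for pathwidth at diameter~$7$~\cite{CDFMTcover}.

Several of our tools come from earlier work. Lemma~\ref{lem:mono} is a variant of results in~\cite{DFPT,CFHKLR}. Lemma~\ref{lem:dp} is the dynamic programming scheme of Guillemot and Marx~\cite{GM}, in the form used for twin-width~\cite{BGKTW}. Twin-width has been applied to constraint problems with few variables in~\cite{HJLMPSS,JLVW}. In the reductions, we use pendant leaves to take vertices out of play, as in~\cite{CDFMT}. We compare labels through common neighbors, as in the set representation gadget of~\cite{FGK,CDFMT}, or through long paths of complementary lengths. The latter idea also appears in~\cite{CDFMTcover}, and is related to the construction of many distance profiles in~\cite{JR}.

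\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and tools for the reductions. Theorems~\ref{thm:fpt}, \ref{thm:planar} and~\ref{thm:diam} are proved in Sections~\ref{sec:fpt}, \ref{sec:planar} and~\ref{sec:diam}, which can be read independently. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and unweighted. The length of a path is its number of edges. An \emph{IP-partition} is a partition of the vertex set into isometric paths. We write $[q]=\{1,\dots,q\}$, and $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. Logarithms are binary. We refer to~\cite{Book} for treewidth and pathwidth, and to~\cite{BGNS} for the class XNLP.

An \emph{elimination forest} of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. The \emph{treedepth} of $G$ is the least number of levels of such a forest. We have $\tw\le\pw<\td$. A path on $\ell$ vertices has treedepth $\lceil\log(\ell+1)\rceil$. The $q\times q'$ grid has pathwidth at most $q$, and the $q\times q$ grid has treedepth $O(q)$, by repeated removal of a middle row and a middle column.

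We use the ETH in the following form~\cite{IPZ}: there is $\varepsilon_0>0$ such that $3$-colorability of $\nu$-vertex graphs cannot be decided in time $O(2^{\varepsilon_0\nu})$. Both reductions start from the next problem.

\defproblem{\GCSP}{A $q\times q'$ grid $\Gamma$, an integer $N$ in unary, and a nonempty relation $R_e\subseteq[N]^2$ for every edge $e=uv$ of $\Gamma$, whose ends are ordered.}{Is there $\varphi\colon V(\Gamma)\to[N]$ with $(\varphi(u),\varphi(v))\in R_e$ for every edge $e=uv$?}

Lists of allowed values for the vertices can be absorbed into the relations. If a relation becomes empty, the instance is negative, and we replace it by a fixed negative instance.

\begin{proposition}[Bodlaender and Szil\'agyi~\cite{BS}]\label{prop:xnlp}
\GCSP is XNLP-complete when parameterized by $q$.
\end{proposition}

The next lemma is the usual reduction to \textsc{Grid Tiling}; see~\cite[Chapter~14]{Book}.

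\begin{lemma}\label{lem:col}
Given a $\nu$-vertex graph and $q\ge2$, let $N=9^{\lceil\nu/q\rceil}$. In time $(qN)^{O(1)}$ one can construct a $q\times q$ instance of \GCSP with $N$ values that is positive if and only if the graph is $3$-colorable.
\end{lemma}

\begin{proof}
Split the vertices into sets $V_1,\dots,V_q$ of size at most $\lceil\nu/q\rceil$. A value of the grid vertex $(i,j)$ is a pair of $3$-colorings, one of $V_i$ and one of $V_j$, that together form a proper coloring of $V_i\cup V_j$. For $i=j$ the two colorings must be equal. Neighbors in a row must agree on the first coloring, and neighbors in a column on the second. Solutions correspond to proper $3$-colorings of the whole graph.
\end{proof}

In an \emph{annotated graph}, every vertex is \emph{plain}, a \emph{terminal} or a \emph{ghost}, and the number of terminals is even. A \emph{routing} is a partition of the non-ghost vertices into isometric paths, each of which joins two distinct terminals and has only plain inner vertices. Ghosts count when distances are measured. The following is the cherry technique of~\cite{CDFMT}.

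\begin{lemma}[Ghost lemma]\label{lem:ghost}
Let $G$ be obtained from an annotated graph $G_0$ by attaching two new leaves to every ghost and one to every terminal. Let $k$ be half the number of new leaves. Then $G$ has an IP-partition of size at most $k$ if and only if $G_0$ has a routing.
\end{lemma}

\begin{proof}
The new leaves do not change distances in $G_0$. Given a routing, extend its paths to the leaves, and cover each ghost together with its two leaves.

Conversely, every leaf is an end of its path. In a partition with at most $k$ paths, every path therefore joins two distinct new leaves, and every new leaf lies on the same path as its neighbor. Hence each ghost forms a path with its two leaves. Removing the ends of the other paths gives a routing.
\end{proof}

Our annotated graphs all have the following shape. We start with a graph $K$, the \emph{core}, some additional ghosts called \emph{hubs}, and a set $S$ of additional terminals. Each $s\in S$ is joined to one vertex of $K$ by a path called its \emph{arm}, and to some hubs by paths called \emph{connectors}. All inner vertices of these paths are new and have degree~$2$. They are plain on arms and ghosts on connectors.

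\begin{lemma}[Arm lemma]\label{lem:arm}
Suppose that all arms and connectors have length at least $\rho$. Then a path of length less than $4\rho$ between two vertices of $S$ consists either of two arms and a path of $K$, or of two connectors meeting at a hub.
\end{lemma}

\begin{proof}
Any other such path has an inner vertex in $S$, so it contains four whole arms or connectors.
\end{proof}

\section{Algorithm with Respect to Solution Size}\label{sec:fpt}

Trying all choices for the ends of the paths costs $n^{2k}$. We instead treat the ends as variables of a constraint problem. Fix an elimination tree of small height. The \emph{type} of a pair of vertices records how many ancestors they share, and which of these lie on a shortest path between them. We show that the problem reduces to few constraint problems that have $O(k)$ variables and only refer to types. We also show that at every scale, the vertices can be grouped into cells so that each cell has a constant type towards all but a few other cells. This allows dynamic programming over the scales.

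Until Section~\ref{sec:fptproof}, $G$ is a connected graph whose vertex set is covered by isometric paths $P_1,\dots,P_k$, where $k\ge2$. These paths serve only in the analysis; the algorithm does not know them. Diameters of vertex sets are measured in $G$.

\subsection{Distances Along the Covering Paths}

\begin{lemma}\label{lem:sparse}
A vertex set of diameter at most $R$ whose elements are pairwise at distance at least $r\ge1$ has at most $k(R/r+1)$ elements. In particular, a ball of radius $r$ has at most $k(2r+1)$ vertices, and all degrees are less than $3k$.
\end{lemma}

\begin{proof}
Each $P_i$ is isometric, so it contains at most $R/r+1$ elements of the set.
\end{proof}

The proof of the next lemma adapts the encoding of shortest paths from~\cite{DFPT}. Chen et al.~\cite{CFHKLR} prove a closely related statement with a better constant, which we do not need. Put $\gamma=(28k)^k$.

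\begin{lemma}\label{lem:mono}
For every vertex $p$, each $P_i$ can be partitioned into at most $\gamma$ subpaths along which $\dist(p,\cdot)$ is strictly monotone.
\end{lemma}

\begin{proof}
Let $h=\dist(p,\cdot)$ and $\dft(x,x')=\dist(x,x')-|h(x)-h(x')|\ge0$. Moving one argument along an edge changes $\dft$ by at most~$2$.

For every vertex $v$, take a shortest $p$--$v$ path $Q$ and modify it as follows. Let $x_1=p$. Given $x_a$, choose a path $P_{i_a}$ containing it, and let $y_a$ be the last vertex of $Q$ on $P_{i_a}$. Replace the part of $Q$ from $x_a$ to $y_a$ by the corresponding subpath of $P_{i_a}$, called the $a$-th \emph{segment}. If $y_a\ne v$, let $x_{a+1}$ be the vertex after $y_a$. The result is a shortest $p$--$v$ path. The indices $i_a$ are distinct, so there are at most $k$ segments.

The \emph{signature} of $v$ lists, for each $a$, the index $i_a$ and one symbol. The symbol is ``short'' if the $a$-th segment has length at most $7^{a-1}$, and is its direction on $P_{i_a}$ otherwise. There are at most $(3k+1)^k$ signatures.

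Let $v$ and $v'$ have the same signature, and use primes for the path of $v'$. We prove by induction that
\[
\dft(x_a,x'_a)\le7^{a-1}\qquad\text{and}\qquad\dft(y_a,y'_a)\le5\cdot7^{a-1}.
\]
We have $\dft(x_1,x_1')=0$. The second bound for $a$ gives the first for $a+1$: both values of $h$ grow by one, so $\dft$ grows by at most~$2$. Now assume the first bound, put $\eta=7^{a-1}$, and drop the index $a$. If both segments are short, then $\dft(y,y')\le\eta+4\eta$.

Otherwise, identify the vertices of $P_{i_a}$ with consecutive integers, increasing in the common direction of the segments. We may assume $x\le x'$. We claim that $h(x')\ge h(x)$. This is clear if $x'\le y$. If $x'>y$, then
\[
h(x')\ge h(y)-(x'-y)=h(x)+2(y-x)-(x'-x),
\]
so $h(x')<h(x)$ would give $\dft(x,x')\ge2(y-x)>\eta$. This proves the claim. Since $h(t)-t$ is constant on each segment,
\[
\dft(x,x')=(h(x)-x)-(h(x')-x')=(h(y)-y)-(h(y')-y').
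\]
Hence $h(y')-h(y)$ and $y'-y$ differ by at most $\eta$, and $\dft(y,y')\le\eta$. This ends the induction and shows that $\dft(v,v')<7^k$.

Finally, fix $P_i$ and a signature occurring on it. Let $v,v'$ be the two extreme vertices of $P_i$ with that signature, where $h(v)\le h(v')$. From $v$ to $v'$ along $P_i$, the function $h$ increases on all but at most $\dft(v,v')$ edges. So this subpath splits into at most $7^k$ strictly monotone subpaths. Over all signatures we obtain at most $(3k+1)^k7^k\le\gamma$ subpaths that cover $P_i$. They can be trimmed to a partition.
\end{proof}

\subsection{Types of Pairs}

For a rooted tree $T$ on $V(G)$, let $T_v$ be the set of descendants of $v$. Every vertex is its own ancestor and descendant, and the root has depth~$0$.

\begin{lemma}\label{lem:tree}
In time $2^{O(k^2)}\cdot n^{O(1)}$ one can compute an elimination tree $T$ of $G$ with $H=O(k^2\log n)$ levels such that every $G[T_v]$ is connected and $|N(T_v)|\le W$, where $W=O(k^2)$.
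\end{lemma}

\begin{proof}
If all balls of radius $r\ge1$ have at most $cr$ vertices, then the treewidth is at most $49c^2+30c$~\cite{Camp}. So $\tw(G)=O(k^2)$ by Lemma~\ref{lem:sparse}, as observed in~\cite{CFHKLR}. A tree-decomposition of width at most $2\tw+1$ can be found in time $2^{O(\tw)}n$~\cite{Kor}. A decomposition of width $w$ can be turned in polynomial time into a rooted one of width at most $3w+2$ and depth $O(\log n)$~\cite{BH}. We thus get a decomposition of depth $O(\log n)$ whose bags have size at most $W=O(k^2)$.

Let $t(v)$ be the highest node whose bag contains $v$. Build $T$ recursively, starting from $C=V(G)$. Given a connected set $C$, take as its root a vertex $v\in C$ with $t(v)$ of least depth, and recurse on the components of $G[C]-v$. This gives an elimination tree in which each $G[T_v]$ is connected.

The nodes whose bags meet $T_v$ form a subtree with highest node $t(v)$. A vertex $u\in N(T_v)$ occurs in a bag of this subtree. It is also an ancestor of $v$, so $t(u)$ is not deeper than $t(v)$. Hence $u$ lies in the bag of $t(v)$, and $|N(T_v)|\le W$. Along a branch of $T$, the nodes $t(v)$ move weakly downwards, and each node occurs at most $W$ times. This bounds $H$.
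\end{proof}

Fix this tree. A vertex has fewer than $3k$ children, since it has a neighbor in the subtree of each child. Every path of $G$ has a unique vertex $p$ of least depth, and lies in $T_p$. Applied to a shortest path, this gives the formula behind separator-based distance labelings~\cite{GPPR}:
\begin{equation}\label{eq:hub}
\dist(x,y)=\min\{\dist(x,p)+\dist(p,y): p\text{ is a common ancestor of $x$ and $y$}\}.
\end{equation}
Let $\ca(x,y)$ be the number of common ancestors of $x$ and $y$. Let $\opt(x,y)$ be the set of depths of those attaining the minimum in~\eqref{eq:hub}. The \emph{type} of the pair is
\[
\tau(x,y)=(\ca(x,y),\opt(x,y)).
\]
Two disjoint vertex sets $X,Y$ \emph{conflict} if $\tau$ is not constant on $X\times Y$.

\subsection{Cells}

The next lemma is the main structural step.

\begin{lemma}\label{lem:cells}
In polynomial time one can compute partitions $\mathcal C_0,\dots,\mathcal C_J$ of $V(G)$ into \emph{cells}, with $J=O(\log n)$, such that the following hold for some $\Delta=(\gamma H)^{O(1)}$.
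\begin{enumerate}[label=(C\arabic*),nosep]
\item $\mathcal C_0$ consists of singletons, and $\mathcal C_J=\{V(G)\}$.
\item Each cell of $\mathcal C_{j+1}$ is the union of at most $\Delta$ cells of $\mathcal C_j$.
\item Each cell of $\mathcal C_j$ conflicts with at most $\Delta$ other cells of $\mathcal C_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the least integer with $2^J>n$.

\smallskip\noindent\emph{Clusters.}
We use a standard hierarchy of nets. Let $V_0=V(G)$, and let $V_{j+1}$ be a maximal subset of $V_j$ with pairwise distances at least $2^{j+1}$. Map each vertex of $V_j$ to a vertex of $V_{j+1}$ at distance less than $2^{j+1}$. The \emph{$j$-cluster} with center $v\in V_j$ is the set of vertices sent to $v$ by the composition of the first $j$ maps. Its vertices are at distance less than $2^{j+1}$ from $v$. Lemma~\ref{lem:sparse}, applied to the centers, shows that
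\begin{equation}\label{eq:clusters}
\text{a set of diameter at most $R\cdot2^j$ meets at most $k(R+5)$ of the $j$-clusters.}
\end{equation}

\smallskip\noindent\emph{Heavy values.}
For vertices $p,q$, let $g_{pq}(x)=\dist(x,p)-\dist(x,q)$. By Lemma~\ref{lem:mono}, each $P_i$ splits into at most $2\gamma$ subpaths along which $g_{pq}$ has a constant increment, equal to $-2$, $0$ or $2$. Call them the \emph{pieces} of $(p,q)$. There are at most $\beta=2k\gamma$ pieces in total, and they cover $V(G)$.

A value is \emph{heavy} if $g_{pq}$ takes it on more than $\beta$ vertices. A heavy value is taken on a piece with increment~$0$, so there are at most $\beta$ of them. Let $\Theta_{pq}$ consist of the heavy values and their negatives. This set can be computed without knowing the pieces.

\smallskip\noindent\emph{Definition of the cells.}
Call $p$ \emph{$j$-large} if $|T_p|\ge2^j$. Two vertices lie in the same cell of $\mathcal C_j$ if
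\begin{itemize}[nosep]
\item they lie in the same $j$-cluster and have the same $j$-large ancestors; and
\item for all $j$-large ancestors $p,q$ and all $\theta\in\Theta_{pq}$, the function $g_{pq}-\theta$ has the same sign (negative, zero or positive) on both.
\end{itemize}
Then (C1) holds, $\mathcal C_j$ refines $\mathcal C_{j+1}$, and the cells of $\mathcal C_j$ have diameter less than $4\cdot2^j$.

\smallskip\noindent\emph{Cells in a cluster.}
Fix a $j$-cluster with center $v$. If $p$ is $j$-large and $T_p$ meets the cluster, then, by connectivity, $T_p$ has at least $2^j$ vertices within distance $3\cdot2^j$ of $v$. This ball has at most $7k2^j$ vertices. The sets $T_p$ of one depth are disjoint, so there are at most $7kH$ such vertices $p$. The set of $j$-large ancestors of a vertex is empty or determined by its deepest element. It therefore takes at most $7kH+1$ values in the cluster.

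Each such set gives at most $2\beta H^2$ sign functions, and each of these changes at most $6\gamma$ times along each $P_i$. So at most $k(1+12\gamma\beta H^2)$ combinations of signs occur. Hence a $j$-cluster contains at most $\mu=(\gamma H)^{O(1)}$ cells of $\mathcal C_j$. By~\eqref{eq:clusters}, a cell of $\mathcal C_{j+1}$ contains at most $13k\mu$ cells of $\mathcal C_j$. This proves (C2).

\smallskip\noindent\emph{Conflicts.}
Fix $X\in\mathcal C_j$ and $x_0\in X$. By~\eqref{eq:clusters}, at most $11k\mu$ cells are at distance less than $2^j$ from $X$. Let $Y$ be any other cell that conflicts with $X$.

If $p$ is a common ancestor of $x\in X$ and $y\in Y$, then $G[T_p]$ contains an $x$--$y$ path, so $p$ is $j$-large. Thus all pairs in $X\times Y$ have the same common ancestors. By~\eqref{eq:hub}, $\opt(x,y)$ is determined by the signs of $g_{pq}(x)+g_{pq}(y)$ over all common ancestors $p,q$. Hence, for some common ancestors $p,q$ and $g=g_{pq}$, the sign of $g(x)+g(y)$ is not constant on $X\times Y$.

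Suppose that $g(y)=\theta\in\Theta_{pq}$ for some $y\in Y$. By the definition of cells, $g$ equals $\theta$ on all of $Y$. Since $-\theta\in\Theta_{pq}$, the sign of $g+\theta$ is constant on $X$. This is a contradiction, so $g$ takes no heavy value on $Y$.

Next, $g$ changes by at most $2$ along an edge. So $g(x)+g(y)$ varies by at most $16\cdot2^j$ on $X\times Y$. As its sign is not constant, $Y$ is contained in
\[
Z_{pq}=\{y:\ g(y)\text{ is not heavy and }|g(x_0)+g(y)|\le16\cdot2^j\}.
\]
A piece with increment $0$ that meets $Z_{pq}$ has at most $\beta$ vertices. Any other piece meets $Z_{pq}$ within a subpath of length at most $16\cdot2^j$. By~\eqref{eq:clusters}, $Z_{pq}$ meets at most $\beta k(\beta+21)\mu$ cells. There are at most $H^2$ pairs $p,q$ of ancestors of $x_0$, which proves (C3).
\end{proof}

\subsection{Dynamic Programming over the Cells}

A \emph{type instance} consists of $m$ variables taking values in $V(G)$, a list of allowed vertices for each variable, and a condition on the type of each pair of variables. The conditions can be evaluated in polynomial time.

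\begin{lemma}\label{lem:dp}
A type instance can be solved in time $(2m\Delta)^{O(m)}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
A \emph{placement} at level $j$ maps a nonempty set of variables to cells of $\mathcal C_j$. It is \emph{feasible} if these variables can be given values in their cells that satisfy all lists and conditions among them. Join two of the variables if their cells are equal or conflict, and call the placement \emph{connected} if the resulting graph is connected. A connected placement is described by a rooted spanning tree, the cell of the root, and one of $\Delta+1$ choices for every other variable. So there are at most $(2m\Delta)^{O(m)}n$ of them at each level, and they can be listed.

We decide the feasibility of all connected placements, level by level. Level $0$ is checked directly. Once level $j$ is done, we can decide any placement at level $j$. Indeed, two variables in different components have a type that is determined by their cells. So the placement is feasible exactly when these types are allowed and all components are feasible. A placement at level $j+1$ is feasible exactly when one of its at most $\Delta^m$ refinements at level $j$ is. The answer is given by the unique placement of all variables at level $J$.
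\end{proof}

\subsection{From Paths to Type Instances}

\paragraph{Legs.}
For a vertex $v$ of depth at least $\delta$, let $\phi_\delta(v)$ be the distance from $v$ to its ancestor of depth $\delta$. A \emph{$\delta$-leg} is a path $(v_0,\dots,v_r)$, with $r\ge0$, such that $v_0$ has depth $\delta$, the path lies in $T_{v_0}$, and $\phi_\delta(v_i)=i$ for all $i$. Its \emph{tip} is $v_r$.

Splitting an isometric $s$--$t$ path at its vertex of least depth gives two $\delta$-legs with tips $s$ and $t$, where $\delta\in\opt(s,t)$. Conversely, if $\delta\in\opt(s,t)$, then any two $\delta$-legs with tips $s$ and $t$ form an $s$--$t$ walk of length $\dist(s,t)$, that is, an isometric path.

Fix depths $\delta_1,\dots,\delta_{2k}$ with $\delta_{2i-1}=\delta_{2i}$ for all $i\in[k]$. A \emph{system of legs} is a tuple $(Q_1,\dots,Q_{2k})$, where $Q_j$ is a $\delta_j$-leg, such that every vertex lies in exactly one of the $k$ sets $V(Q_{2i-1})\cup V(Q_{2i})$. For \IPC, replace ``exactly one'' by ``at least one'' here and in the definition of labels below. Then $G$ has a solution with $k$ paths if and only if, for some choice of depths, there is a system of legs whose tips $z_1,\dots,z_{2k}$ satisfy
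\begin{equation}\label{eq:iso}
\delta_{2i}\in\opt(z_{2i-1},z_{2i})\qquad\text{for all }i\in[k].
\end{equation}

\paragraph{Labels.}
Systems of legs can be described locally. A \emph{label} of $v$ consists of a set $I_v\subseteq[2k]$ and, for each $j\in I_v$, a \emph{$j$-predecessor} and a \emph{$j$-successor}, each being a neighbor of $v$ or $\bot$. We require that $I_v$ meets exactly one of the pairs $\{2i-1,2i\}$. For $j\in I_v$, we also require that $v$ has depth at least $\delta_j$, with equality exactly when its $j$-predecessor is $\bot$. We call $v$ a \emph{$j$-tip} if $j\in I_v$ and its $j$-successor is $\bot$.

A labeling \emph{respects} an edge if the following holds for both orientations $(u,v)$ of the edge and all $j$. The vertex $v$ is the $j$-successor of $u$ exactly when $u$ is the $j$-predecessor of $v$, and in that case $\phi_{\delta_j}(v)=\phi_{\delta_j}(u)+1$.

If all edges are respected, then the vertices $v$ with $j\in I_v$ form disjoint $\delta_j$-legs, one for each $j$-tip. So systems of legs correspond to \emph{valid} labelings: those that respect all edges and have exactly one $j$-tip for each $j$. By the degree bound, each vertex has at most $\lambda$ labels, where $\lambda=k^{O(1)}$ for \IPP and $\lambda=k^{O(k)}$ for \IPC.

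\paragraph{Sketches.}
We now cut $T$ below the lowest common ancestors of the tips, and guess the labels along the cuts. Number the labels of every vertex. Number also its children in $T$, and call the number of a child its \emph{rank}. Each set $N(T_v)$ consists of ancestors of $v$. Listing it by depth, we write a labeling of $N(T_v)$ as a word of length at most $W$ over $[\lambda]$.

A \emph{sketch} consists of:
\begin{itemize}[nosep]
\item a rooted tree $S$ with at most $4k$ nodes, and a map $\iota\colon[2k]\to V(S)$;
\item a depth $e_f$ for each node $f$, increasing strictly from parent to child;
\item a rank $r_f$ and a word $\omega_f$ for each non-root node $f$, where siblings have distinct ranks.
\end{itemize}
There are $(kH\lambda^W)^{O(k)}$ sketches.

Let $f$ be a node and $y$ a vertex of depth $e_f$. If $f$ is the root of $S$, let $c$ be the root of $T$. If $f$ has a parent $f'$, let $c$ be the ancestor of $y$ of depth $e_{f'}+1$. For each child $g$ of $f$, let $c_g$ be the child of $y$ of rank $r_g$. The \emph{territory} of $y$ for $f$ is
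\[
U=T_c\setminus\textstyle\bigcup_g T_{c_g}.
\]
The set $U\cup N(T_c)$ contains each $N(T_{c_g})$, and every ancestor of a vertex $u\in U$ that is adjacent to $u$. We say that $y$ is \emph{admissible} for $f$ if all $c_g$ exist, $c$ has rank $r_f$ (when $f$ is not the root), and some labeling of $U\cup N(T_c)$ has the following properties:
\begin{enumerate}[label=(A\arabic*),nosep]
\item it respects every edge whose deeper end lies in $U$;
\item it equals $\omega_f$ on $N(T_c)$ (when $f$ is not the root), and $\omega_g$ on each $N(T_{c_g})$;
\item $y$ is a $j$-tip exactly when $\iota(j)=f$, and no other vertex of $U$ is a tip.
\end{enumerate}
These are constraints on single vertices and edges of a graph of treewidth $O(k^2)$. So admissibility can be tested in time $\lambda^{O(k^2)}n^{O(1)}$ by standard dynamic programming.

A \emph{realization} of the sketch chooses an admissible vertex $y_f$ for each node $f$, such that $y_{f'}$ is an ancestor of $y_f$ whenever $f'$ is the parent of $f$.

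\begin{lemma}\label{lem:sketch}
There is a valid labeling with tips $z_1,\dots,z_{2k}$ if and only if some sketch has a realization with $y_{\iota(j)}=z_j$ for all $j$.
\end{lemma}

\begin{proof}
Given a valid labeling, let $S$ consist of the tips and the lowest common ancestors of pairs of tips, with the ancestor relation of $T$. This set has at most $4k$ elements and is closed under taking lowest common ancestors. So it forms a rooted tree, and siblings in $S$ lie below different children in $T$ of their parent. Read the depths, ranks and words from $T$ and the labeling, and put $y_f=f$. The only element of $S$ in the territory of $y_f$ is $y_f$ itself. Hence the labeling witnesses that each $y_f$ is admissible.

Conversely, take a realization. Let $U_f$ be the territory of $y_f$, let $c_f$ be its highest vertex, and let $\ell_f$ be a labeling that witnesses admissibility. This notation is consistent: for a child $g$ of $f$, the highest vertex of $U_g$ is the child of $y_f$ of rank $r_g$. Since siblings have distinct ranks, the territories partition $V(G)$. Define $\ell$ to be $\ell_f$ on $U_f$.

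We claim that $\ell=\ell_f$ on $U_f\cup N(T_{c_f})$ for every $f$. This is clear for the root. If it holds for $f$, and $g$ is a child of $f$, then on $N(T_{c_g})$ we have $\ell=\ell_f=\omega_g=\ell_g$ by (A2). This proves the claim. By (A1), $\ell$ respects all edges. By (A3), its only $j$-tip is $y_{\iota(j)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fpt}}\label{sec:fptproof}

We handle each connected component separately and try every number of paths up to $k$. The case of one path is trivial. So assume that $G$ is connected and that we look for exactly $k\ge2$ paths.

We compute the tree of Lemma~\ref{lem:tree} and the cells of Lemma~\ref{lem:cells}. If a bound on the degrees, the treewidth or $\Delta$ fails, then $G$ is not covered by $k$ isometric paths, and we reject. The remaining steps use nothing about $P_1,\dots,P_k$ beyond these bounds.

For each of the $H^k$ choices of depths and each sketch, we form a type instance with one variable $y_f$ for each node $f$. Its list is the set of vertices admissible for $f$. If $f'$ is the parent of $f$, we require $\ca(y_{f'},y_f)=e_{f'}+1$, which says that $y_{f'}$ is an ancestor of $y_f$. We also require~\eqref{eq:iso} with $z_j=y_{\iota(j)}$; when both tips are the same variable, this restricts its list. By Lemma~\ref{lem:sketch}, $G$ has a solution if and only if one of these instances has one.

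By Lemma~\ref{lem:dp}, the total running time is
\[
(kH\lambda^W\Delta)^{O(k)}\cdot n^{O(1)}=\lambda^{O(k^3)}\cdot2^{O(k^2\log k)}\cdot(\log n)^{O(k)}\cdot n^{O(1)}.
\]
Since $(\ln n)^m\le m!\,n$ for every $m$, we have $(\log n)^{O(k)}\le k^{O(k)}n$. Substituting the two values of $\lambda$ gives the theorem.

\thmFPT*

\section{Hardness with Respect to Pathwidth on Planar Graphs}\label{sec:planar}

\subsection{Overview of the Reduction}

We reduce from \GCSP to the existence of a routing. Each variable becomes a square of a board, with a cycle running along its boundary. A routing has to cut this cycle, and can do so only at certain switches, each of which carries a value. A hub inside the square ensures that values do not increase from one cut to the next, so all cuts of the square carry the same value. The hub also forces a cut on each side. Finally, two adjacent squares can only be cut at facing switches, and these encode the allowed pairs.

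\subsection{Reduction}

Take a $q\times q'$ instance with $N$ values, and put
\[
\Lambda=4N^2+4,\qquad L=(4N+1)\Lambda.
\]
Draw a $q\times q'$ board of axis-parallel squares of side $\Lambda$ with integer corners, one square for each vertex of the grid. Vertices below are plain unless stated otherwise.

\paragraph{Sites.}
Each side has $N^2$ inner points whose distance from its ends is a multiple of~$4$. On a side shared by two squares, choose a distinct such point for each pair in the corresponding relation, and call it a \emph{site}. The pair gives the site a value for each of the two squares. On a side that belongs to only one square, choose $N$ sites, with values $1,\dots,N$.

\paragraph{Tracks.}
For each square $f$, create a cycle $C_f$ of length $4\Lambda$, its \emph{track}. The track has its own copy of every integer point on the boundary of $f$. Draw it just inside $f$ and orient it clockwise. Place a hub $h_f$ in the middle of $f$.

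\paragraph{Switches.}
For each square $f$ and each site on its boundary, create a \emph{switch} $p$; see Figure~\ref{fig:switch}. Let $\val(p)$ be the value of the site for $f$. Let $z_p$ be the vertex of $C_f$ at the site, with predecessor $z_p^-$ and successor $z_p^+$. Let $o(p)$ be the distance along $C_f$ from the preceding corner to $z_p$.
\begin{itemize}
\item Inside the track, add a path $(z_p^-,u_p^-,u_p^+,z_p^+)$. Add terminals $s_p^-$ and $s_p^+$, joined to $u_p^-$ and $u_p^+$, respectively, by arms of length $L$.
\item Join $s_p^+$ and $s_p^-$ to $h_f$ by connectors of respective lengths
\[
L+2\Lambda\val(p)+\Lambda-o(p)\qquad\text{and}\qquad L-2\Lambda\val(p)+o(p).
\]
\item Outside the track, add two terminals $a_p$ and $b_p$ adjacent to $z_p$.
\end{itemize}
If two switches $p$ and $\bar p$ share a site, add the edges $a_pa_{\bar p}$ and $b_pb_{\bar p}$. If $p$ is the only switch at its site, add two terminals $a_{\bar p},b_{\bar p}$ and the path $(a_p,a_{\bar p},b_{\bar p},b_p)$.

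\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
 v/.style={circle,fill,inner sep=1.3pt},
 t/.style={rectangle,draw,fill=white,inner sep=2pt},
 g/.style={circle,draw,fill=white,inner sep=1.8pt}]
\foreach \s in {1,-1}{
 \draw (-3,\s*1)--(3,\s*1);
 \draw (-1,\s*1)--(-1,\s*1.9)--(1,\s*1.9)--(1,\s*1);
 \draw[dashed] (-1,\s*1.9)--(-1,\s*2.8) (1,\s*1.9)--(1,\s*2.8);
 \draw[dotted,thick] (-1,\s*2.8)--(0,\s*3.4)--(1,\s*2.8);
 \draw (-0.5,0)--(-0.5,\s*0.4)--(0,\s*1)--(0.5,\s*0.4)--(0.5,0);
 \foreach \x in {-2,-1,0,1,2}{\node[v] at (\x,\s*1){};}
 \foreach \x in {-1,1}{
  \node[v] at (\x,\s*1.9){};
  \node[t] at (\x,\s*2.8){};
  \node[t] at (\x*0.5,\s*0.4){};}
 \node[g] at (0,\s*3.4){};}
\node at (0,1.35){$z_p$};
\node at (-1.4,1.35){$z_p^+$}; \node at (1.45,1.35){$z_p^-$};
\node at (-1.45,2){$u_p^+$}; \node at (1.5,2){$u_p^-$};
\node at (-1.45,2.8){$s_p^+$}; \node at (1.5,2.8){$s_p^-$};
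\node at (-1,0.4){$a_p$}; \node at (1,0.4){$b_p$};
\node at (-1,-0.4){$a_{\bar p}$}; \node at (1,-0.4){$b_{\bar p}$};
\node at (0,3.8){$h_f$}; \node at (3.5,1){$C_f$};
\end{tikzpicture}
\caption{Two switches that share a site. Small boxes are terminals, dashed lines are arms, and dotted lines are connectors.}
\label{fig:switch}
\end{figure}

This defines an annotated graph $G_0$. It is planar, because the switches of a square appear in cyclic order around its hub. Let $(G,k)$ be the instance given by Lemma~\ref{lem:ghost}. The graph $G$ is planar too.

\subsection{Properties of Routings}

Let $p,p'$ be switches of the same square. Let $Q(p,p')$ be the path that starts at $s_p^+$, follows its arm, goes clockwise along the track from $z_p^+$ to $z_{p'}^-$, and follows the arm to $s_{p'}^-$. If it passes $j$ corners, its length is
\begin{equation}\label{eq:track}
2L+j\Lambda-o(p)+o(p').
\end{equation}
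The path between the same ends through the hub has length
\begin{equation}\label{eq:viahub}
2L+2\Lambda\bigl(\val(p)-\val(p')\bigr)+\Lambda-o(p)+o(p').
\end{equation}

\begin{lemma}\label{lem:planarback}
If $G_0$ has a routing, then the \GCSP instance is positive.
\end{lemma}

\begin{proof}
A routing uses two edges at each plain vertex, one at each terminal, and none at a ghost. In particular, it uses both edges at every plain vertex of degree~$2$. Each of $z_p^-,z_p^+,u_p^-,u_p^+$ has exactly one such neighbor and two other neighbors. So it uses exactly one of its two other edges. This leaves two states for a switch $p$.
\begin{itemize}
\item \emph{Closed:} the edges $u_p^-u_p^+$, $z_p^-z_p$ and $z_pz_p^+$ are used, so $z_pa_p$ and $z_pb_p$ are not.
\item \emph{Open:} the edges $u_p^-z_p^-$ and $u_p^+z_p^+$ are used. Then $z_p^-z_p$ and $z_pz_p^+$ are not, so $z_pa_p$ and $z_pb_p$ are.
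\end{itemize}
Thus $p$ is open exactly when $a_pa_{\bar p}$ is unused. Hence two switches that share a site are in the same state.

Every square $f$ has an open switch, since otherwise all edges of the cycle $C_f$ would be used. Let $p$ be an open switch of $f$, and let $p'$ be the next one clockwise, possibly $p$ itself. Then $Q(p,p')$ belongs to the routing, so it is isometric. Comparing~\eqref{eq:track} and~\eqref{eq:viahub} gives
\[
j-1\le2\bigl(\val(p)-\val(p')\bigr).
\]
As $j\ge0$ and values are integers, $\val(p')\le\val(p)$. Going around the track, we see that all open switches of $f$ have the same value, which we call $\varphi(f)$. The inequality now gives $j\le1$, so every side of $f$ carries an open switch.

On a side shared by $f$ and $f'$, both switches of some site are therefore open. That site stands for the pair $(\varphi(f),\varphi(f'))$, so this pair is allowed.
\end{proof}

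\begin{lemma}\label{lem:planarforth}
If the \GCSP instance is positive, then $G_0$ has a routing.
\end{lemma}

\begin{proof}
Let $\varphi$ be a solution. On each side, select the site whose values agree with $\varphi$, and call its switches open. The other switches are closed. We take the following paths.
\begin{enumerate}[label=(\alph*),nosep]
\item At each unselected site, the edges $a_pa_{\bar p}$ and $b_pb_{\bar p}$.
\item For each open switch $p$, the path $(a_p,z_p,b_p)$. If $p$ is alone at its site, also the edge $a_{\bar p}b_{\bar p}$.
\item For each closed switch $p$, its two arms joined by the edge $u_p^-u_p^+$.
\item For clockwise consecutive open switches $p,p'$ of a square, the path $Q(p,p')$.
\end{enumerate}
These paths partition the non-ghost vertices, and those in (a) and (b) are clearly isometric.

The paths in (c) and (d) have length at most $2L+2\Lambda$. Arms and connectors have length at least $\rho=L-2\Lambda N$, and $4\rho=2L+2\Lambda$. By Lemma~\ref{lem:arm}, a shorter path with the same ends would go through the hub or through the core. Here the core is formed by the tracks and the vertices $u_p^\pm,a_p,b_p,a_{\bar p},b_{\bar p}$.

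A path in (c) has length $2L+1$. A path through the core is at least as long, and the path through the hub has length $2L+\Lambda$.

For a path in (d), we have $j=1$ and $\val(p)=\val(p')$, so \eqref{eq:track} equals~\eqref{eq:viahub}. To treat the core, map each track vertex to its point of the board, and every other core vertex to its site. Adjacent vertices are mapped to points at $\ell_1$-distance at most~$1$. The sites of $p$ and $p'$ lie on consecutive sides of a square, so their $\ell_1$-distance is $\Lambda-o(p)+o(p')$. Every $u_p^+$--$u_{p'}^-$ path in the core is at least this long. Hence $Q(p,p')$ is isometric.
\end{proof}

\begin{lemma}\label{lem:planarpw}
The graph $G$ has pathwidth $O(q)$.
\end{lemma}

\begin{proof}
For each square, delete its hub and the four corners of its track. Apart from isolated leaves, what remains consists of one part for each side. Each part has constant pathwidth, as we see by sweeping along the side. Indeed, there are at most two tracks, and each site adds a graph of constant size to which at most four paths with pendant leaves are attached. The neighbors of a part are deleted vertices of the one or two squares containing its side.

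Take a path-decomposition of the grid of width $q$, and replace each square by its five deleted vertices. Insert the decomposition of each part, and the leaves of each hub, into copies of a bag containing the relevant squares. The width is $5q+O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:planar}}

By Lemmas~\ref{lem:ghost}, \ref{lem:planarback} and~\ref{lem:planarforth}, the reduction is correct. All lengths are polynomial in $N$ and given by explicit formulas. So $G$ and the decomposition of Lemma~\ref{lem:planarpw} can be written in logarithmic space. Proposition~\ref{prop:xnlp} now gives XNLP-hardness, which implies W[$t$]-hardness for all $t$~\cite{BGNS}.

For the second statement, fix a large $w$, and choose $q=\Theta(w)$ so that Lemma~\ref{lem:planarpw} gives pathwidth at most $w$. Lemma~\ref{lem:col} and our reduction turn a $\nu$-vertex instance of $3$-coloring into a planar instance. For large $\nu$, its size and construction time are $2^{O(\nu/w)}$. An $O(n^{\varepsilon w})$ algorithm would then decide $3$-colorability in time $2^{O(\nu/w)}+2^{O(\varepsilon\nu)}$, where the hidden constants are absolute. This contradicts the ETH when $\varepsilon$ is small and $w$ is large.

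\thmPlanar*

\section{Lower Bound with Respect to Pathwidth and Diameter}\label{sec:diam}

\subsection{Overview of the Reduction}

We first turn a $q\times q$ instance of \GCSP into a graph of treedepth $O(q)$. This graph has to be partitioned into four-vertex paths whose ends carry equal labels. We then enforce the equality of labels by distances to $O(m)$ hubs. With distances of order $D$, these hubs can distinguish $D^m$ labels. All paths share the same hubs, so the width is $O(q+m)$ rather than $O(qm)$. Taking $m=q$, we can encode a graph on $\Theta(q^2\log D)$ vertices.

\subsection{Encoding Constraints}

Take a $q\times q$ instance with $q\ge2$ and $N$ values. We build a graph $F$ with vertex set $A\cup M\cup B$, in which the vertices of $A\cup B$ have labels in $\{0,\dots,N\}$. For a pair $\pi\in R_e$ and an end $v$ of $e$, let $\pi_v$ be the entry of $\pi$ for $v$. For each grid vertex $v$, order the incident edges cyclically, and write $e^+_v$ for the edge after $e$.
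\begin{itemize}
\item For every edge $e$, end $v$ of $e$ and pair $\pi\in R_e$, write $\xi=(e,\pi,v)$, and create a path $(a_\xi,z_\xi,y_\xi,b_\xi)$. Here $a_\xi\in A$ and $b_\xi\in B$ have label $\pi_v$, and $z_\xi,y_\xi\in M$.
\item For every edge $e=uv$, create $\sigma_e\in A$ and $\sigma'_e\in B$ with label $0$. For each $\pi\in R_e$, add the edges of the path $(\sigma_e,z_{(e,\pi,u)},z_{(e,\pi,v)},\sigma'_e)$.
\item For every edge $e$ and end $v$ of $e$, create a \emph{port} $x_{v,e}\in M$. Join it to all vertices $a_{(e,\pi,v)}$ and to all vertices $y_{(e^+_v,\pi',v)}$.
\end{itemize}
A \emph{good partition} is a partition of $V(F)$ into paths that start in $A$, visit two vertices of $M$, and end in $B$, such that the two ends of each path have the same label.

\begin{lemma}\label{lem:F}
The graph $F$ has a good partition if and only if the \GCSP instance is positive. Moreover:
\begin{enumerate}[label=(F\arabic*),nosep]
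\item $|A|=|B|=|M|/2$, and every vertex of $M$ has a neighbor in $A\cup B$;
\item if $a\in A$ and $b\in B$ have the same label, then $\dist_F(a,b)\ge3$;
\item $\td(F)=O(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a solution, let $\pi^e$ be the pair it induces on $e$, and call the triples $(e,\pi^e,v)$ \emph{selected}. For each edge $e$, take the path from $\sigma_e$ to $\sigma'_e$ that corresponds to $\pi^e$. For each unselected $\xi$, take $(a_\xi,z_\xi,y_\xi,b_\xi)$. For each port $x_{v,e}$, take $(a_\xi,x_{v,e},y_{\xi'},b_{\xi'})$, where $\xi$ and $\xi'$ are the selected triples for $v$ on $e$ and on $e_v^+$. This is a good partition.

Conversely, take a good partition. Its paths with label $0$ have the form $(\sigma_e,z_{(e,\pi,u)},z_{(e,\pi,v)},\sigma'_e)$, so they select one pair $\pi^e$ for each edge $e$. Every other path ends with some $y_\xi,b_\xi$, and its second vertex is $z_\xi$ or a port. Hence, if $\xi$ is not selected, then $z_\xi$ is followed by $y_\xi$ on its path.

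Let $\xi=(e,\pi^e,v)$. As $z_\xi$ is already used, the path of $a_\xi$ is $(a_\xi,x_{v,e},y_{\xi'},b_{\xi'})$ for some $\xi'=(e_v^+,\pi',v)$, and $\pi'_v=\pi^e_v$. Here $y_{\xi'}$ does not follow $z_{\xi'}$, so $\xi'$ is selected. Thus the pairs selected on consecutive edges at $v$ agree on $v$, and they define a solution.

Property (F1) is a direct count, together with the fact that the relations are nonempty. For (F2), the set $A\cup B$ is independent, no $y_\xi$ has a neighbor in $A$, and no $\sigma_e$ shares a neighbor with any $\sigma'_{e'}$.

For (F3), deleting the ports leaves one component for each edge $e$. It has constant treedepth, because deleting $\sigma_e$ and $\sigma'_e$ leaves components on eight vertices. Its neighbors are ports of the ends of $e$. In an elimination tree of the grid with $O(q)$ levels, replace each vertex by a chain of its at most four ports. Then hang the component of each edge below its deeper end.
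\end{proof}

\subsection{Encoding Labels in Diameter Three}

\begin{lemma}\label{lem:three}
Let $2^m\ge N+2$. In time polynomial in $|V(F)|+m$, one can construct an instance $(G,k)$ with $\diam(G)\le3$ and $\td(G)=O(q+m)$ that is positive if and only if $F$ has a good partition.
\end{lemma}

\begin{proof}
Introduce a new label $*$. Give all labels distinct codes in $\{0,1\}^m$, and write $\kappa(v)$ for the code of the label of $v$. Obtain $A'$ and $B'$ by adding $m+1$ new vertices with label $*$ to each of $A$ and $B$. Obtain $M'$ by adding to $M$ a clique of $2m+2$ hubs, named $g$, $g'$ and $h_{i,t}$ for $i\in[m]$ and $t\in\{0,1\}$. Join
\begin{itemize}[nosep]
\item $g$ to all of $A'\cup M$, and $g'$ to all of $B'\cup M$;
\item each $a\in A'$ to $h_{i,\kappa_i(a)}$, and each $b\in B'$ to $h_{i,1-\kappa_i(b)}$, for all $i\in[m]$.
\end{itemize}
Let $G$ be the resulting graph and $k=|A'|$, so that $|V(G)|=4k$. Deleting the hubs leaves $F$ and isolated vertices, which gives the bound on the treedepth.

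Because of $g$ and $g'$, all distances are at most $3$, and distance $3$ occurs only between $A'$ and $B'$. Two vertices $a\in A'$ and $b\in B'$ have a common hub neighbor exactly when their codes differ. By (F2), they are therefore at distance $3$ exactly when their labels are equal.

In an IP-partition of size at most $k$, every path has four vertices. So it joins vertices of $A'$ and $B'$ with equal labels, and all inner vertices lie in $M'$. The vertices with label $*$ are adjacent only to hubs. Hence the $m+1$ paths with this label use all the hubs, and the other paths form a good partition of $F$.

Conversely, the paths of a good partition are isometric in $G$. Half of the hubs are adjacent to all new vertices of $A'$, and the other half to all new vertices of $B'$. So the remaining vertices can be split into $m+1$ isometric paths.
\end{proof}

\subsection{Encoding Labels in Larger Diameter}

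\begin{lemma}\label{lem:large}
Let $D\ge2$ and $D^m\ge N+2$. In time polynomial in $|V(F)|+m+D$, one can construct an instance $(G,k)$ that is positive if and only if $F$ has a good partition, and that satisfies
\[
\diam(G)\le15D,\qquad\pw(G)=O(q+m),\qquad\td(G)=O(q+m+\log D).
\]
\end{lemma}

\begin{proof}
Give the labels distinct codes in $[D]^m$, again denoted by $\kappa$, and put $L=2D$. We build an annotated graph $G_0$ with core $F$, all of whose vertices are plain. Join each $v\in A\cup B$ to a new terminal $\hat v$ by an arm of length $L$. Add hubs $h_i^+$ and $h_i^-$ for $i\in[m]$. For $a\in A$ and $b\in B$, add connectors of the following lengths:
\[
\hat a\text{ to }h_i^\pm:\ L+1\pm\kappa_i(a),\qquad\qquad\hat b\text{ to }h_i^\pm:\ L+2\mp\kappa_i(b).
\]
Let $(G,k)$ be given by Lemma~\ref{lem:ghost}.

Two terminals that both come from $A$ are at distance at most $2L$, through $h_1^-$. Two that both come from $B$ are at distance at most $2L+2$, through $h_1^+$. The shortest path from $\hat a$ to $\hat b$ made of two connectors has length
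\[
2L+3-\max_i|\kappa_i(a)-\kappa_i(b)|.
\]
Arms and connectors have length at least $D+1$, and $4(D+1)>2L+3$. By Lemma~\ref{lem:arm} and (F2), any two terminals are thus at distance at most $2L+3$, with equality exactly for the pairs $\hat a,\hat b$ with equal labels.

It follows that a good partition, extended along the arms, is a routing. Conversely, a routing has $|A|$ paths with at most $2L+4$ vertices each. By (F1), there are exactly $|A|(2L+4)$ non-ghost vertices. So each path has length $2L+3$ and joins a pair $\hat a,\hat b$ with equal labels. Each arm lies on the path of its terminal. Hence the two middle vertices of each path lie in $M$, and we obtain a good partition.

By (F1), every vertex of $G_0$ is within distance $3D+2$ of a terminal. Therefore
\[
\diam(G)\le2(3D+2)+(2L+3)+2=10D+9\le15D.
\]
Deleting the $2m$ hubs leaves isolated vertices and the graph $F$ with a tree attached to each $v\in A\cup B$. Removing $\hat v$ splits this tree into paths of length $O(D)$ with pendant leaves. So the tree has pathwidth $O(1)$ and treedepth $O(\log D)$. With (F3), this gives the width bounds.
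\end{proof}

\subsection{Proof of Theorem~\ref{thm:diam}}

We combine the constructions into one statement that covers every trade-off between pathwidth and diameter.

\begin{proposition}\label{prop:all}
There is a constant $C$ with the following property. Given a $\nu$-vertex graph and integers $w\ge C$ and $d\ge3$ with $w^2\log d\ge C\nu$, one can construct in time $d^{O(w)}$ an instance $(G,k)$ of \IPP that is positive if and only if the graph is $3$-colorable, and that satisfies
\[
\pw(G)\le w,\qquad\diam(G)\le d,\qquad\td(G)\le w+O(\log d).
\]
\end{proposition}

\begin{proof}
Choose $c_0\ge1$ so that, for $m=q$, Lemmas~\ref{lem:three} and~\ref{lem:large} give pathwidth at most $c_0q$ and treedepth at most $c_0q+O(\log D)$. Put
\[
C=192c_0^2,\qquad q=m=\lfloor w/c_0\rfloor,\qquad D=\max\{2,\lfloor d/15\rfloor\}.
\]
Then $q\ge8$, $q\ge w/(2c_0)$ and $d\le D^6$. Hence $q^2\log D\ge w^2\log d/(24c_0^2)\ge8\nu$. The instance of Lemma~\ref{lem:col} therefore satisfies
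\[
\log(N+2)\le4\lceil\nu/q\rceil\le4\nu/q+4\le q\log D.
\]
Apply Lemma~\ref{lem:F}. Then apply Lemma~\ref{lem:three} if $d<30$, in which case $D=2$, and Lemma~\ref{lem:large} otherwise. The time taken is polynomial in $q$, $N$ and $D$, so it is $d^{O(w)}$.
\end{proof}

Suppose that one of the algorithms in Theorem~\ref{thm:diam} exists. Given a graph on $\nu$ vertices, with $\nu$ large, apply Proposition~\ref{prop:all} with the following parameters:
\begin{enumerate}[label=(\roman*),nosep]
\item the fixed $d$, and $w=\lceil\sqrt{C\nu/\log d}\,\rceil$;
\item the fixed $w$, and $d=2^{\lceil C\nu/w^2\rceil}$;
\item $w=\lceil(C\nu)^{1/3}\rceil$ and $d=2^w$.
\end{enumerate}
In each case $C\nu\le w^2\log d\le2C\nu$, and in case (iii) we have $\td(G)=O(w)$. So the first factor of the assumed running time is $2^{O(\varepsilon\nu)}$. The factor $n^c$ and the construction time are both $d^{O(cw)}=2^{O(c\nu/w)}$. All hidden constants are absolute.

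Choose $\varepsilon$ small in terms of $\varepsilon_0$. In cases (i) and (iii), $w$ tends to infinity with $\nu$, and in case (ii) it is large in terms of $c$. The total time is then $O(2^{\varepsilon_0\nu})$, which contradicts the ETH.

\thmDiam*

\subsection{A Note about Diameter Two}\label{sec:two}

The condition $d\ge3$ cannot be dropped from~(i). In a graph of diameter at most $2$, the isometric paths are the induced paths on at most three vertices. A routine dynamic program finds a smallest partition into such paths in time $2^{O(\tw\log\tw)}\cdot n^{O(1)}$. Its states record the partition of a bag into paths, the length of each path, the positions of the bag vertices on it, and the positions taken by forgotten vertices. No distances are needed, because two vertices that never share a bag are non-adjacent.

\section{Conclusion}\label{sec:concl}

Under the ETH, the best running time for \IPP is $n^{\Theta(\tw)}$ in terms of treewidth, on general and on planar graphs. It is $\diam^{\Theta(\tw^2)}\cdot n^{O(1)}$ in terms of treewidth and diameter, and $2^{\Theta(\td^3)}\cdot n^{O(1)}$ in terms of treedepth. For the solution size, both \IPP and \IPC are fixed-parameter tractable.

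We do not know the optimal dependence on $k$, and we have no lower bound matching Theorem~\ref{thm:fpt}. Can \IPP be solved in time $2^{O(k\log k)}\cdot n^{O(1)}$? Also, the graphs of Section~\ref{sec:diam} are not planar, while those of Section~\ref{sec:planar} have large diameter. It remains to determine the optimal dependence on treewidth and diameter together for planar graphs.

\end{document}
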